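\documentclass[pdftex,twocolumn,epjc3]{svjour3}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\ord}{\mathcal{O}}
\newcommand*{\OO}{\textup{O}}
\newcommand*{\eps}{\epsilon}
\newcommand*{\massl}{m_{\ell}}
\newcommand*{\muB}{\mu_{\textup{B}}}
\newcommand*{\muCEP}{\mu_{\textup{B}}^{\textup{CEP}}}
\newcommand*{\TCEP}{T_{\textup{CEP}}}
\newcommand*{\mutri}{\mu_{\textup{B}}^{\textup{tri}}}
\newcommand*{\Ttri}{T_{\textup{tri}}}
\newcommand*{\MSbar}{\overline{\textup{MS}}}

\begin{document}

\title{The QCD critical point near the chiral limit: quark mass dependence
with pion and sigma fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We determine how the QCD critical point approaches the limit of vanishing
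light-quark mass $\massl$, assuming that it ends in an $\OO(4)$ tricritical
point. Both the pions and the critical sigma mode are allowed to fluctuate. We
integrate out the pions at two loops and match the result to three-dimensional
Ising field theory, whose critical mass is known from the lattice. This gives
the second-order critical surface at next-to-next-to-leading order in a coupling
that vanishes in the chiral limit. With $L=\ln(m_0/\massl)$, the distance in
baryon chemical potential from the tricritical point is proportional to
$\massl^{2/5}L^{-11/85}[1-0.329\,L^{-1/2}+0.816\ln L/L+\ord(1/L)]$, where the
square-root term is a pion effect. We also obtain a parameter-free relation
between the critical point and the two transition lines of the massless theory,
and an asymptotic formula for the tricritical chemical potential in terms of
observables at nonzero quark mass.
\end{abstract}

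\section{\label{sec:introduction}Introduction}

Lattice simulations have established that QCD with physical quark masses
undergoes a crossover at small baryon chemical potential $\muB$
\cite{Aoki,HotQCD18,Borsanyi}. Dyson--Schwinger equations (DSE) and the
functional renormalization group predict that this crossover terminates in a
critical endpoint (CEP) near $(\TCEP,\muCEP)=(110,620)$~MeV
\cite{Fu,Gao,Gunkel}. For massless up and down quarks, the transition at
$\muB=0$ is expected to be of second order and in the $\OO(4)$ class
\cite{PisarskiWilczek,HotQCD19}. In the standard picture, it turns first order at
a tricritical point $(\Ttri,\mutri)$, from which the CEP emerges once the
light-quark mass $\massl$ is switched on \cite{Halasz,SRS}. The line traced by
the CEP is a section through the critical surface of the three-dimensional
Columbia plot, and its shape underlies the widely used bound $\TCEP<\Ttri$
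\cite{Halasz,Karsch}.

Bernhardt and Fischer followed this line with DSEs from $m_\pi=140$~MeV down to
$55$~MeV \cite{BF}. They found a slowly rising $\TCEP$ and a falling $\muCEP$,
and a linear extrapolation led them to $(\Ttri,\mutri)=(117,473)$~MeV. As they
pointed out, the linear ansatz has no justification near the chiral limit, their
truncation omits the long-range mesonic modes, and their direct calculation at
$\massl=0$ was inconclusive. The location of the tricritical point is still open
\cite{FischerPawlowski}.

On the analytic side, Landau theory predicts $\muCEP-\mutri\propto\massl^{2/5}$
\cite{Halasz,HattaIkeda}. The closest work to ours, Ref.~\cite{PS}, builds on
this law and studies Ising fluctuations in an expansion around four dimensions,
but sets the tricritical logarithms aside. A recent study of tricritical
dynamics also treats the line of endpoints in mean-field approximation
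\cite{PRS}. The logarithms themselves have long been known in statistical
physics \cite{WegnerRiedel,SAS,LawrieSarbach}, and the limit of infinitely many
field components is solvable \cite{SarbachFisher}. For one component, the
crossover from tricritical to critical behaviour has been studied at three loops
\cite{Gaite}.

The purpose of this work is to calculate the line of endpoints near the chiral
limit with all mesonic fluctuations included. The obstacle is that the loop
expansion fails exactly on this line, where the sigma mode is massless. We avoid
it by using the fact that the pions are parametrically heavier than the scale at
which the sigma becomes strongly coupled. They can therefore be integrated out,
and the non-perturbative physics enters through one known number. We borrow this
strategy from work on dilute Bose gases \cite{ArnoldMoore} and on cosmological
phase transitions \cite{Gould}. Our main results are the location of the CEP,
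Eqs.~\eqref{eq:bc} and \eqref{eq:ac}, its mass dependence, Eq.~\eqref{eq:main},
and the universal ratio in Eq.~\eqref{eq:R}. Their leading terms follow from
Landau theory and the classic flow equations. To our knowledge, the two orders
beyond have not been given before.

We proceed as follows. Section~\ref{sec:framework} introduces the effective
theory and the matching. In Section~\ref{sec:results}, we solve for the critical
line and compare with the DSE data. Section~\ref{sec:summary} contains our
conclusions.

\section{\label{sec:framework}Framework}

\subsection{Effective theory}

We keep the strange-quark mass fixed. At nonzero temperature, the static
long-wavelength modes of the chiral condensate form a vector $\phi$ with $N=4$
components. We leave $N$ general, since this provides checks, and write $n=N-1$
for the number of pions. With the temperature absorbed into the field, the
action is $\int\dd^3x\,[\frac12(\nabla\phi)^2+V_0]$ with
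\begin{equation}\label{eq:V0}
    V_0=\frac a2\,\phi^2+\frac b4\,(\phi^2)^2+\frac c6\,(\phi^2)^3-h\phi_1\,.
\end{equation}
All couplings are defined in the $\MSbar$ scheme at the scale $\bar\mu$.

Our assumptions about QCD are those of the standard picture:
\begin{enumerate}
\item[(i)] At $\massl=0$, there is a tricritical point with $\Ttri>0$, governed
by the Gaussian fixed point of Eq.~\eqref{eq:V0} with $c>0$. In particular, it
is not pre-empted by an inhomogeneous phase.
\item[(ii)] All other static modes have finite screening lengths there. In
particular, the axial $\textup{U}(1)$ symmetry is still broken.
\item[(iii)] The point is generic: $T$ and $\muB$ control the two relevant
symmetric couplings independently. Heating restores the symmetry, and the
first-order line lies at $\muB>\mutri$.
\end{enumerate}
At fixed $\bar\mu$, the couplings are then smooth functions of $T$ and $\muB$,
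and $h\propto\massl$. The operators missing in Eq.~\eqref{eq:V0}, such as
$(\phi^2)^4$, $\phi^2(\nabla\phi)^2$ or $h\phi_1\phi^2$, are suppressed by at
least one power of $\phi^2\sim\massl^{2/5}$, up to logarithms. We drop such power
corrections throughout. They are asymptotically smaller than every term that we
keep.

\subsection{Two-loop potential and running couplings}

Consider a constant field $\phi_1=\varphi$ and let primes denote derivatives
with respect to it. The squared masses of the sigma and the pions are
\begin{equation}
    m_\sigma^2=V_0''\,,\qquad G=a+b\varphi^2+c\varphi^4\,.
\end{equation}
The pion vertices needed at two loops are $\frac12G'\sigma\pi^2$,
$\frac14G''\sigma^2\pi^2$ and $G'(\pi^2)^2/(8\varphi)$. The renormalized tadpole
integral is $-m/(4\pi)$, and the sunset integral is
$[\ln(\bar\mu/(m_1+m_2+m_3))+\frac12]/(16\pi^2)$ \cite{Farakos}. Hence
\begin{equation}\label{eq:Veff}
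    V_{\textup{eff}}=V_0-\frac{m_\sigma^3+nG^{3/2}}{12\pi}+\frac{V_2}{16\pi^2}
\end{equation}
with
\begin{align}
    V_2={}&\frac18V_0''''m_\sigma^2+\frac n4G''m_\sigma\sqrt G
    +\frac{n(n+2)}{8\varphi}\,GG'
    \nonumber\\
    &-\frac{(V_0''')^2}{12}\Bigl[\ln\frac{\bar\mu}{3m_\sigma}+\frac12\Bigr]
    \nonumber\\
    &-\frac n4\,G'^2\Bigl[\ln\frac{\bar\mu}{m_\sigma+2\sqrt G}+\frac12\Bigr]\,.
    \label{eq:V2}
\end{align}
Independence of $t=\ln\bar\mu$ requires
$\dd V_0/\dd t=[(V_0''')^2+3nG'^2]/(192\pi^2)$. In terms of $z=c/(6\pi^2)$,
this gives the leading terms of the known flow equations \cite{SAS,LawrieSarbach}
\begin{gather}
    \frac{\dd z}{\dd t}=\beta_1z^2-\beta_2z^3+\dots\,,\qquad
    \beta_1=3(3N+22)\,,
    \label{eq:flowz}\\
    \frac{\dd b}{\dd t}=6(N+4)\,z\,b+\dots\,,\quad
    \frac{\dd a}{\dd t}=\frac{N+2}{8\pi^2}\,b^2+\dots
    \label{eq:flowab}
\end{gather}
In our normalization, the four-loop coefficient \cite{Pisarski82,Hager} is
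\begin{multline}
    \beta_2=\frac9{32}\bigl[\pi^2(N^3+34N^2+620N+2720)\\
    +8(53N^2+858N+3304)\bigr]\,.
\end{multline}
For $N=4$, we have $\beta_1=102$ and $\beta_2=33186.0$.

By dimensional analysis, the flow is linear in $b$, in $h$ and in the pair
$(a,b^2)$ to all orders. The anomalous dimensions of $a$ and $h$ start at order
$z^2$. For $N<6$, the solution is therefore
\begin{align}
    b&=\hat b\,z^p\,[1+\ord(z)]\,,\qquad h=\hat h\,[1+\ord(z)]\,,
    \label{eq:solb}\\
    a&=\hat a\,[1+\ord(z)]-\frac{b^2}{c}\Bigl[\frac{N+2}{4(6-N)}+\ord(z)\Bigr]\,,
    \label{eq:sola}
\end{align}
with $p=2(N+4)/(3N+22)$. Each $\ord(z)$ stands for a power series in $z$ alone.
The scale-independent quantities $\hat a$ and $\hat b$ are smooth in $T$ and
$\muB$ and vanish at the tricritical point, and $\hat h\propto\massl$.

\subsection{\label{subsec:matching}Matching to the Ising critical point}

The natural scales at nonzero quark mass are
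\begin{equation}\label{eq:scales}
    \Phi=\Bigl(\frac{3h}{8c}\Bigr)^{1/5},\quad
    M^2=\frac h\Phi\,,\quad
    \eps=\frac{M}{4\pi\Phi^2}=\sqrt z\,.
\end{equation}
We choose $\bar\mu=2M$ and set
\begin{equation}
    \varphi=\Phi x\,,\quad a=M^2A\,,\quad b=\frac{M^2}{\Phi^2}\,B\,.
\end{equation}
Potentials are measured in units of $M^2\Phi^2$, and primes on rescaled
functions refer to $x$. Then
\begin{align}
    w_0&=\frac A2x^2+\frac B4x^4+\frac{x^6}{16}-x\,,\\
    q&=\frac{G}{M^2}=A+Bx^2+\frac38x^4\,.
\end{align}
The tree-level CEP, $w_0'=w_0''=w_0'''=0$, lies at $A=15/8$, $B=-5/4$ and $x=1$.
There $w_0'=\frac38(x-1)^3(x^2+3x+\frac83)$, so $x=1$ is the global minimum. The
pions have mass $M$, while the sigma is massless and has the quartic coupling
$u=V_0''''=15M^2/\Phi^2$. Since $u/M=60\pi\eps$, these two scales separate as
$\eps\to0$.

We integrate out momenta of order $M$ by expanding all integrands in
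$m_\sigma^2$ \cite{BenekeSmirnov}. Diagrams with sigma lines only, or with a
closed sigma tadpole, are then scaleless and vanish. From the mixed sunset in
Eq.~\eqref{eq:V2}, the part even in $m_\sigma$ remains, i.e.,
$\ln(m_\sigma+2\sqrt G)\to\frac12\ln(4G-m_\sigma^2)$. Everything removed in this
way is reproduced by the loops of the resulting theory for the sigma, whose
potential is
\begin{equation}\label{eq:w}
    w=w_0-\frac{n\eps}3\,q^{3/2}
    +\eps^2\Bigl[\frac{n(n+2)}8\,\frac{qq'}x-\frac n4\,S\Bigr]+\ord(\eps^3)\,,
\end{equation}
where
\begin{equation}\label{eq:S}
    S=q'^2\Bigl[\frac12-\frac12\ln q+\frac{w_0''}{8q}+\ord(w_0''^{\,2})\Bigr]\,.
\end{equation}
The term with $w_0''$ must be kept, because its second derivative does not
vanish at the CEP. The next term is of order $(x-1)^4$ and only corrects the
quartic coupling.

The sigma theory cannot be treated perturbatively, but it obeys a simple power
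counting. Let $x_c$ be the zero of $w'''$ near $x=1$ and put $y=x-x_c$. Critical
fluctuations have momenta of order $u$ and amplitude $\sigma^2\sim u$, so that
$y\sim\nabla/M\sim\eps$. A term with $j$ powers of $y$ and $l$ gradients,
generated at $k$ loops, thus counts as $\eps^{j+l+k}$. The kinetic and quartic
terms are of order $\eps^4$, as are the linear and quadratic terms once they are
tuned. Everything else is at least of order $\eps^5$, including $y^5$ and the
corrections to the kinetic and quartic terms.

At order $\eps^4$, we therefore have the one-component case of the theory with
potential $\frac12r\phi^2+\frac u{4!}(\phi^2)^2$. It is critical at vanishing
linear term and at
\begin{equation}\label{eq:rc}
    r=\frac{N+2}{288\pi^2}\,u^2\Bigl[Y_N+\ln\frac{3\bar\mu}u\Bigr]\,.
\end{equation}
The dependence on $\bar\mu$ is exact. At $\bar\mu=u/3$, lattice simulations give
$r/u^2=0.0015249(48)$ for one component and $0.002558(16)$ for four \cite{Sun},
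i.e.,
\begin{equation}
    Y_1=1.445(5)\,,\qquad Y_4=1.212(8)\,.
\end{equation}
The terms of order $\eps^5$ introduce no further relevant direction at the Ising
fixed point. They only displace the critical coefficients of $y^2$ and $y$, which
are naturally of size $\eps^2$ and $\eps^3$, by a relative amount $\eps$ (times at
most a logarithm). Inserting $3\bar\mu/u=1/(10\pi\eps)$ into Eq.~\eqref{eq:rc},
we conclude that the CEP is located by
\begin{equation}\label{eq:conditions}
    w'(x_c)=0\,,\quad w''(x_c)=\frac{75}2\,\eps^2\Lambda_1\,,\quad w'''(x_c)=0
\end{equation}
up to errors of order $\eps^3\ln\eps$, with
\begin{equation}
    \Lambda_1=Y_1-\ln(10\pi\eps)\,.
\end{equation}

\section{\label{sec:results}Results and discussion}

\subsection{Location of the critical endpoint}

\begin{table}
    \centering
    \def\arraystretch{1.35}
    \begin{tabular}{|c||c|c|c|c|}
        \hline
        $f$ & $f(1)$ & $f'(1)$ & $f''(1)$ & $f'''(1)$\\
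        \hline\hline
        $q$          & $1$   & $-1$   & $2$     & $9$\\ \hline
        $q^{3/2}$    & $1$   & $-3/2$ & $15/4$  & $75/8$\\ \hline
        $q^{1/2}$    & $1$   & $-1/2$ & $3/4$   & \\ \hline
        $x^2q^{1/2}$ & $1$   & $3/2$  & $3/4$   & \\ \hline
        $qq'/x$      & $-1$  & $4$    & $-5$    & \\ \hline
        $S$          & $1/2$ & $-3/2$ & $-61/8$ & \\ \hline
    \end{tabular}
    \caption{\label{tab:derivatives}%
        Derivatives entering Eq.~\eqref{eq:conditions}, evaluated at $A=15/8$ and
        $B=-5/4$, where $w_0''=\frac{15}8(x^2-1)^2$.}
\end{table}

We first solve Eq.~\eqref{eq:conditions}. Its Jacobian with respect to
$(A,B,x_c)$ equals $30$ at tree level, so the solution is locally unique. We
insert
\begin{gather}
    A=\tfrac{15}8+A_1\eps+A_2\eps^2\,,\quad
    B=-\tfrac54+B_1\eps+B_2\eps^2\,,\nonumber\\
    x_c=1+x_1\eps+\dots
\end{gather}
and use Table~\ref{tab:derivatives}. At order $\eps$, the three conditions read
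\begin{gather}
    A_1+B_1+\frac n2=0\,,\qquad A_1+3B_1-\frac{5n}4=0\,,\nonumber\\
    15x_1+6B_1-\frac{25n}8=0\,,
\end{gather}
with the solution
\begin{equation}\label{eq:first}
    A_1=-\frac{11n}8\,,\quad B_1=\frac{7n}8\,,\quad x_1=-\frac{17n}{120}\,.
\end{equation}

At order $\eps^2$, there are two contributions besides the explicit two-loop
term. Inserting $A_1$ and $B_1$ into the one-loop term produces
$-\frac n2q^{1/2}(A_1+B_1x^2)$, whose first two derivatives at $x=1$ are $-n^2$
and $3n^2/16$. The shift of $x_c$ adds
$\frac{15}2x_1^2-15x_1^2=-\frac{15}2x_1^2$ to $w''$ and nothing to $w'$. The
second-order shift of $x_c$ drops out of both conditions. Thus
\begin{align}
    0={}&A_2+B_2-n^2+\frac{n(n+2)}2+\frac{3n}8\,,\\
    \frac{75}2\Lambda_1={}&A_2+3B_2-\frac{289n^2}{1920}+\frac{3n^2}{16}
    \nonumber\\
    &-\frac{5n(n+2)}8+\frac{61n}{32}\,,
\end{align}
and we obtain
\begin{align}
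    A_2&=-\frac{75}4\Lambda_1+\frac{1751n^2}{3840}-\frac{111n}{64}\,,
    \label{eq:A2}\\
    B_2&=\frac{75}4\Lambda_1+\frac{169n^2}{3840}+\frac{23n}{64}\,.
    \label{eq:B2}
\end{align}
In the original couplings, the CEP is located at
\begin{align}
    b={}&-\frac{10}3c\,\Phi^2\biggl[1-\frac{7n}{10}\,\eps
    \nonumber\\
    &\quad-\Bigl(15\Lambda_1+\frac{169n^2}{4800}+\frac{23n}{80}\Bigr)\eps^2\biggr]\,,
    \label{eq:bc}\\
    a={}&5c\,\Phi^4\biggl[1-\frac{11n}{15}\,\eps
    \nonumber\\
    &\quad-\Bigl(10\Lambda_1-\frac{1751n^2}{7200}+\frac{37n}{40}\Bigr)\eps^2\biggr]\,,
    \label{eq:ac}
\end{align}
with errors of order $\eps^3\ln\eps$ in the brackets. The prefactors are the
mean-field result \cite{PS}. The leading correction is due to the pions alone.
The critical fluctuations of the sigma enter one order later, through
$\Lambda_1$.

We have checked these expressions in two ways. First, we keep
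$\tau=\ln(\bar\mu/2M)$ arbitrary. This adds $\tau$ to $\Lambda_1$ and $\tau q'^2$
to $S$, and so shifts $B_2$ by $(75-3n)\tau/4$ and $A_2$ by $-(75+n)\tau/4$. At
fixed $h$, we have $c\Phi^2\propto z^{3/5}$ and $c\Phi^4\propto z^{1/5}$.
Equations~\eqref{eq:bc} and \eqref{eq:ac} then give
$\dd\ln|b|/\dd t=6(N+4)z$ and $\dd\ln a/\dd t=\frac53(N+2)z$, exactly as required
by Eq.~\eqref{eq:flowab}.

Second, for $n\to\infty$ at fixed $\kappa=n\eps$, the tadpole resummation is exact
\cite{SarbachFisher}. The equation of state is then
\begin{equation}
    \frac1x=A+B\rho+\frac38\rho^2\,,\qquad \rho=x^2-\frac\kappa{\sqrt x}\,.
\end{equation}
It has a triple root if $B$ is the stationary value in $x$ of
$-(2x^3+\kappa\sqrt x/2)^{-1}-3\rho/4$. Expanding in $\kappa$, we find
$B=-\frac54+\frac78\kappa+\frac{169}{3840}\kappa^2$ and
$A=\frac{15}8-\frac{11}8\kappa+\frac{1751}{3840}\kappa^2$, in agreement with
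Eqs.~\eqref{eq:first}, \eqref{eq:A2} and \eqref{eq:B2}.

\subsection{Quark-mass dependence}

We now translate to the $(T,\muB)$ plane and write $\delta=\muCEP-\mutri$. Let
$s$ be the slope $\dd T/\dd\muB$ of the smooth curve $\hat a=0$ at the
tricritical point. On the critical line, Eqs.~\eqref{eq:sola}, \eqref{eq:bc} and
\eqref{eq:ac} make $\hat a$ quadratic in $\hat b$, up to logarithms. The line is
therefore tangent to $\hat a=0$, and assumption (iii) gives $\delta\propto-\hat b$
up to power corrections. Combining Eqs.~\eqref{eq:solb} and \eqref{eq:bc} yields
\begin{equation}\label{eq:deltaeps}
    \delta\propto\massl^{2/5}\,\eps^{2\nu}
    \Bigl[1-\frac{7n}{10}\eps+15\,\eps^2\ln\eps+\ord(\eps^2)\Bigr]\,,
\end{equation}
with
\begin{equation}
    \nu=\frac35-p=\frac{26-N}{5(3N+22)}\,.
\end{equation}

It remains to express $\eps$ through the quark mass. Integrating
Eq.~\eqref{eq:flowz} gives
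$t=-1/(\beta_1z)+(\beta_2/\beta_1^2)\ln z+\textup{const}+\ord(z)$, while
Eq.~\eqref{eq:scales} implies $\bar\mu\propto h^{2/5}z^{1/10}$. With
$L=\ln(m_0/\massl)$ and a non-universal mass $m_0$, we find
\begin{equation}\label{eq:epsL}
    \eps^2=\frac5{2\beta_1L}\biggl[1+\Bigl(\frac{5\beta_2}{2\beta_1^2}-\frac14\Bigr)
    \frac{\ln L}L+\ord\Bigl(\frac1L\Bigr)\biggr]\,.
\end{equation}
For QCD, $\nu=11/85$, the prefactor in Eq.~\eqref{eq:epsL} is $5/(204L)$, and the
coefficient of $\ln L/L$ is $7.724$. We arrive at
\begin{multline}\label{eq:main}
    \muCEP-\mutri=K\,\massl^{2/5}L^{-11/85}\\
    \times\biggl[1-\frac{0.329}{\sqrt L}+0.816\,\frac{\ln L}L
    +\ord\Bigl(\frac1L\Bigr)\biggr]\,,
\end{multline}
where $K>0$ is non-universal. The two universal coefficients are
$\frac{21}{10}\sqrt{5/204}$ and $\frac{11}{85}\times7.724-\frac{75}{408}$. The
$1/L$ term can be absorbed in $m_0$.

The critical surface thus leaves the chiral plane tangentially and with positive
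curvature, $\massl\propto\delta^{5/2}|\ln\delta|^{11/34}$. As a function of the
vacuum pion mass, $\delta\propto m_\pi^{4/5}|\ln m_\pi|^{-11/85}$ has infinite
slope at the origin, which excludes a linear extrapolation. For a tricritical
point with only a discrete symmetry, such as the heavy-quark one in the
Roberge--Weiss plane \cite{dFP}, the same formulae hold with $n=0$ and with $h$
in place of $\massl$. There $\nu=1/5$, and the $L^{-1/2}$ term is absent.

For the temperature, Eq.~\eqref{eq:sola} gives
$\hat a\simeq(\frac9{20}+\frac34)\,b^2/c\propto\delta^2L^{1/17}$ at $N=4$, so that
\begin{equation}\label{eq:T}
    \TCEP-\Ttri=s\,\delta+K'\delta^2L^{1/17}\,[1+o(1)]
\end{equation}
with $K'>0$. If the chiral transition line falls at the tricritical point, $s<0$,
the bound $\TCEP<\Ttri$ of Refs.~\cite{Halasz,Karsch} therefore survives
fluctuations at small $\massl$. The second term, however, works against it, and
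our argument does not extend the bound to larger masses.

The expansion parameter can be measured at the CEP. Let $\Sigma=\partial
P/\partial\massl$ be the light-quark condensate, with $P$ the pressure, so that
$h\langle\phi_1\rangle=\massl\Sigma/T$. Write the inverse static pion propagator
at small momentum $k$ as $Z_\pi(k^2+M_\pi^2)$. The chiral Ward identity requires
$Z_\pi M_\pi^2=h/\langle\phi_1\rangle$. The only momentum-dependent one-loop self
energy is the sigma--pion bubble, $-G'^2\arctan(k/M)/(4\pi k)$, which gives
$Z_\pi=1+\eps/3$. With $\langle\phi_1\rangle=\Phi(1+x_1\eps)$ and $n=3$, we obtain
\begin{equation}\label{eq:measure}
    \frac{M_\pi^3\,T}{4\pi\massl\Sigma}
    =\frac{\eps}{x_c^{5/2}Z_\pi^{3/2}}
    =\eps\Bigl[1+\frac9{16}\eps+\ord(\eps^2\ln\eps)\Bigr]\,.
\end{equation}

This removes the unknown constants from the extrapolation. Since
$\dd\ln\eps/\dd\ln\massl=\frac{102}5\eps^2+\ord(\eps^4)$, the logarithmic
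derivative $\zeta=\dd\ln\delta/\dd\ln\massl$ of Eq.~\eqref{eq:deltaeps} is a
universal function of $\eps$:
\begin{gather}
    \mutri=\muCEP-\frac1\zeta\,\frac{\dd\muCEP}{\dd\ln\massl}\,,
    \label{eq:locate}\\
    \zeta=\frac25+\frac{132}{25}\,\eps^2-\frac{1071}{25}\,\eps^3
    +\ord(\eps^4\ln\eps)\,.
\end{gather}
The right-hand side of Eq.~\eqref{eq:locate} involves only quantities at nonzero
quark mass.

\subsection{Relation to the transition lines of the massless theory}

To obtain a prediction in which all three orders are universal, we need the
first-order line $T_1(\muB)$ and the second-order line $T_2(\muB)$ at $\massl=0$.
We evaluate both at the same $|b|$ and $\bar\mu$ as the CEP.

For $b<0$, define $\Phi_1^2=-3b/(4c)$, $M_1^2=3b^2/(16c)$ and
$\eta=M_1/(4\pi\Phi_1^2)=\eps/\sqrt8$. With $\varphi=\Phi_1x$ and in units of
$M_1^2\Phi_1^2$, the tree potential is $\frac12\alpha x^2-x^4+\frac12x^6$. We
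expand $\alpha=a/M_1^2=1+\alpha_1\eta+\alpha_2\eta^2$. In the symmetric phase, all
modes are massive, and the free energy through two loops is
\begin{equation}
    v_{\textup{s}}=-\frac N3\,\eta-\Bigl[\frac N2\alpha_1+N(N+2)\Bigr]\eta^2\,.
\end{equation}
In the broken phase, the pions are exactly massless. Their soft loops are
scaleless, and we may put $G=0$ in Eqs.~\eqref{eq:Veff} and \eqref{eq:V2}
\cite{Martin,EliasMiro}. At $x=\alpha=1$, the rescaled values are $m_\sigma^2=4$,
$V_0'''=36$, $V_0''''=156$ and $G'=4$. At order $\eta$, the slope of the potential
at $x=1$ is $(\alpha_1-36)\eta$. Including the resulting shift of the minimum, we
find
\begin{multline}
    v_{\textup{b}}=\Bigl(\frac{\alpha_1}2-\frac83\Bigr)\eta
    +\biggl[\frac{\alpha_2}2-\alpha_1-\frac{(\alpha_1-36)^2}8+24\\
    -2n+108\ln3-4(n+27)\ln\frac{\bar\mu}{2M_1}\biggr]\eta^2\,.
\end{multline}
Coexistence, $v_{\textup{s}}=v_{\textup{b}}$, requires $\alpha_1=\frac23(8-N)$ and
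\begin{multline}
    \alpha_2=\frac{1744+32N-11N^2}9-216\ln3\\
    +8(N+26)\ln\frac{\bar\mu}{2M_1}\,.
\end{multline}
The logarithm is consistent with Eq.~\eqref{eq:flowab}. At leading order,
Eq.~\eqref{eq:bc} gives $(\bar\mu/2M_1)^2=32/25$, so that $\alpha_2=-19.23$ for
$N=4$.

For $b>0$, the transition occurs at momenta of order $b$. It is located by
Eq.~\eqref{eq:rc} with four components, $u=6b$ and $3\bar\mu/u=1/(5\pi\eps)$. The
sextic coupling changes this by a relative amount of order $z$, up to
logarithms.

For $N=4$, the combination $\lambda=ac/b^2$ on the three lines is thus
\begin{align}
    \lambda_{\textup{CEP}}&=\frac9{20}\Bigl[1+2\eps
    +\Bigl(20\Lambda_1+\frac{461}{80}\Bigr)\eps^2\Bigr]\,,\\
    \lambda_1&=\frac3{16}\Bigl[1+\frac{2\sqrt2}3\,\eps-2.404\,\eps^2\Bigr]\,,\\
    \lambda_2&=\frac92\bigl[Y_4-\ln(5\pi\eps)\bigr]\eps^2\,.
\end{align}
By Eq.~\eqref{eq:sola}, differences of $\lambda$ at equal $|b|$ are proportional to
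differences of $\hat a$, and hence of temperature, with one common factor
$b^2[1+\ord(z)]/c$. A first consequence is
\begin{multline}\label{eq:gap}
    \TCEP-T_1(\muCEP)=K''\massl^{4/5}L^{-1/5}\\
    \times\Bigl[1-\frac{81+50\sqrt2}{105}\,\eps+\ord(\eps^2\ln\eps)\Bigr]
\end{multline}
with $K''>0$: the CEP lies above the first-order line of the massless theory.

The common factor cancels in the ratio
\begin{equation}
    R=\frac{\TCEP-T_1(\mutri+\delta)}
    {T_1(\mutri+\delta)-T_2(\mutri-\delta)-2s\delta}\,.
\end{equation}
Here $s$ is also the common slope of $T_1$ and $T_2$, and the unknown curvature of
the line $\hat a=0$ drops out of the denominator. Therefore
$R=(\lambda_{\textup{CEP}}-\lambda_1)/(\lambda_1-\lambda_2)$, which gives
\begin{multline}\label{eq:R}
    R=\frac75\biggl[1+\frac{8(3-\sqrt2)}7\,\eps
    +\frac{408}7\,\eps^2\ln\frac{0.201(1)}\eps\\
    +\ord(\eps^3\ln\eps)\biggr]\,.
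\end{multline}
The quoted uncertainty stems from $Y_1$ and $Y_4$. The leading factor $7/5$ is
that of Landau theory. Together with Eq.~\eqref{eq:measure}, this is a relation
between observables without any free parameter.

\subsection{Comparison with Dyson--Schwinger results}

Finally, we return to the data of Ref.~\cite{BF}. For $m_\pi=55$, $80$, $110$ and
$140$~MeV, they are $\muCEP=534$, $552$, $594$ and $630$~MeV and $\TCEP=115$,
$115$, $113$ and $112$~MeV. The truncation contains no long-range meson
fluctuations. It should therefore be compared with our formulae at $\eps=0$ and
without logarithms, where the natural variable is
$X=(m_\pi/140~\textup{MeV})^{4/5}$.

An unweighted straight-line fit gives $\muCEP\approx(440+187X)$~MeV. The intercept
is about $25$~MeV below that of the same fit in $m_\pi$. The parabolic crossover
line of Ref.~\cite{BF} for the lightest mass has slope $s\approx-0.095$ at this
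intercept. Imposing this slope through Eq.~\eqref{eq:T} and allowing for a
quadratic term yields $\TCEP\approx(122.4-17.8X+7.6X^2)$~MeV, which reproduces
all four temperatures within $1$~MeV. The nearly constant $\TCEP$ found in
Ref.~\cite{BF} can thus be read as a cancellation between the two terms in
Eq.~\eqref{eq:T}.

These numbers are only an illustration. The mean slope of the data in the
$(T,\muB)$ plane is $-0.03$, so they are not yet in the leading scaling regime.
Adding an $X^2$ term to the fit of $\muCEP$ moves the intercept to about
$505$~MeV, and a straight line in $m_\pi^2$ describes the points at least as well
as one in $X$. The existing data therefore neither establish tricritical scaling
nor fix $\mutri$ to better than several tens of MeV.

\section{\label{sec:summary}Summary and conclusions}

In this work, we calculated the shape of the chiral critical surface close to the
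light-quark chiral limit, including the fluctuations of pions and of the critical
sigma mode. A two-loop matching to Ising field theory locates the CEP at
next-to-next-to-leading order, Eqs.~\eqref{eq:bc} and \eqref{eq:ac}. The resulting
law, Eq.~\eqref{eq:main}, replaces both the linear extrapolation of Ref.~\cite{BF}
and the mean-field power law. Its leading correction comes from the pions and
falls off only as $|\ln\massl|^{-1/2}$. We also found the universal ratio
\eqref{eq:R} and the formula \eqref{eq:locate}, which gives $\mutri$ without a
calculation at $\massl=0$.

Three limitations should be kept in mind. First, we assumed the existence of the
tricritical point, and we have not determined its location in MeV. Second, our
derivation is a controlled effective-theory expansion with lattice input, and not
a mathematical construction of the theory. Third, the expansion is asymptotic and
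has large coefficients. In Eq.~\eqref{eq:flowz}, the four-loop term already
matches the two-loop term at $\eps\approx0.055$, and we make no claim that $\eps$
is this small at physical quark masses. Functional calculations that include
mesonic fluctuations can decide this by evaluating Eq.~\eqref{eq:measure} at their
CEP, and Eqs.~\eqref{eq:main}, \eqref{eq:gap} and \eqref{eq:R} give the behaviour
they have to reproduce as the chiral limit is approached.

\end{document}
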